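\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Graded identities of graded-simple algebras]{Graded identities of graded-simple algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any field and $G$ any group. We determine when two graded-simple $F$-algebras with the descending chain condition on graded left ideals have the same $G$-graded identities. This covers all graded division algebras, of any dimension, and all finite-dimensional graded-simple algebras. We also solve the embedding problem. If $A$ and $B$ are unital graded-simple algebras and $B$ has a finite-dimensional neutral component, then $A$ satisfies the graded identities of $B$ if and only if it embeds in a scalar extension of $B$. No extension is needed if $F$ is finite, or if $F$ is algebraically closed and $A$ is finitely generated.
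\end{abstract}
\maketitle

\section{Introduction}

Over an algebraically closed field, a finite-dimensional graded-simple algebra can be recovered from its graded identities. Under restrictions on the characteristic this is due to P. Koshlukov and M. Zaicev \cite{KZ} for abelian groups, and to E. Aljadeff and D. Haile \cite{AH} for arbitrary groups. The restrictions were removed by A. Bianchi and D. Diniz \cite{BiD} for abelian groups, and in general by Yu. Bahturin and F. Yasumura \cite{BY}, who used a theorem of Yu. Razmyslov \cite{Raz}. Finite prime algebras are also determined by their identities \cite{BMDY}; see \cite{DMGK} for graded matrix algebras over finite fields.

Over other fields the identities carry less information. Yu. Bahturin and D. Diniz \cite{BD} determined when two finite-dimensional simple real algebras, with division gradings by an abelian group, have the same graded identities. They also treated matrix algebras over them. Their proof goes through the list of all such gradings. Bases of the identities were found in \cite{DFM}.

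The first aim of this paper is to remove all restrictions on the field, the group and the dimension. Our main result, Theorem \ref{main}, gives complete invariants for the graded identities of graded-simple algebras with the descending chain condition on graded left ideals. No classification of gradings is used. For a graded division algebra over an infinite field the invariants are the support, the degree of the neutral component, a subgroup of the support, and a Galois orbit of cohomology classes of this subgroup. Over a finite field the Frobenius map also enters.

In the last section we pass from equality of the ideals of identities to inclusion. For finite-dimensional graded-simple algebras over an algebraically closed field of characteristic zero, O. David \cite{David} proved that $Id_G(B)\subseteq Id_G(A)$ if and only if $A$ embeds in $B$, provided that $G$ is abelian or $B$ is a matrix algebra with an elementary grading. Groups in which every subgroup is normal are considered by A. de Fran\c{c}a \cite{dF}. To our knowledge the general case was open. In Theorem \ref{embed} we settle it for every group and every field, and we allow infinite supports.

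Several of our tools have a history. Central polynomials are used to detect supports in \cite{KZ,BD}. Recovering an algebra from a localization of its generic algebra is the method of \cite{Raz,SZ,AHN,Kar}. Proposition \ref{section} is the ultrafilter argument of B. J\'onsson \cite{Jon}. The use of valuations to study specializations of PI-rings goes back to G. Bergman and L. Small \cite{BS}.

\section{Preliminaries}

Throughout, $F$ is a field and $G$ is a group with identity element $e$. Algebras are associative and $G$-graded. Unless stated otherwise, their homomorphisms are $F$-linear and preserve degrees. \emph{Embeddings need not preserve the unit.} We write $Id_G(A)$ for the ideal of graded identities of $A$ in the free algebra without unit on countably many variables of each degree. If $F$ is infinite, then $Id_G(A\otimes_F\Omega)=Id_G(A)$ for every field $\Omega\supseteq F$.

A unital algebra $D$ is a \textbf{graded division algebra} if its nonzero homogeneous elements are invertible. Its support $T$ is a subgroup of $G$. We choose nonzero elements $u_t\in D_t$, with $u_e=1$, and put $\theta_t(d)=u_t^{-1}du_t$ for $d\in D_e$. Graded $D$-modules have homogeneous bases. If $V$ is a nonzero graded right $D$-module of finite rank, then $A=\End_D(V)$ is graded by $A_g=\{a\mid aV_x\subseteq V_{gx}\text{ for all }x\}$. Restriction gives
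\begin{equation}\label{comp}
A_g=\prod_{xT\in G/T}\Hom_{D_e}(V_x,V_{gx}).
\end{equation}
By the graded Wedderburn--Artin theorem \cite[Section 2.1]{EK}, these are exactly the graded-simple algebras with the descending chain condition on graded left ideals. We call them \textbf{graded-simple Artinian}. The \textbf{shift} of $V$ by $g\in G$ gives $V_x$ the degree $xg$ and $D_t$ the degree $g^{-1}tg$. It does not change $A$.

\begin{definition}
Let $A=\End_D(V)$ and let $L$ be the center of $D_e$. We say that $A$ has \textbf{Type I} if $D_e$ is finite, \textbf{Type II} if $L$ is infinite and $[D_e:L]=m^2<\infty$, and \textbf{Type III} if $[D_e:L]=\infty$.
\end{definition}

Fix an uncountable algebraically closed field $\K\supseteq F$ whose cardinality exceeds those of $G$ and of the algebras being compared. Put $q=|F|$ if $F$ is finite, and $q=1$ otherwise.

Let $A$ have Type II. Choose an $F$-embedding of $L$ in $\K$ and extend it to a homomorphism $\rho:D_e\to M_m(\K)$. Then $Y=\K^m$ is a left $D_e$-module, and $\wt V=V\otimes_{D_e}Y$ is a graded $A$-module. Put
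\[\kappa_A(x)=\dim_\K\wt V_x=m\dim_{D_e}V_x .\]
Let $N$ be the subgroup of those $t\in T$ for which $\theta_t$ acts on $L$ as $\ell\mapsto\ell^{\varepsilon(t)}$, for some $\varepsilon(t)\in\{q^j\mid j\in\mathbb Z\}$. The exponent $\varepsilon(t)$ is unique because $L$ is infinite.

For $t\in N$, the representation $\rho\theta_t$ agrees on $L$ with the one obtained by raising the entries of $\rho$ to the power $\varepsilon(t)$. By the Skolem--Noether theorem they are conjugate. So there is an additive bijection $\psi_t$ of $Y$, unique up to a scalar, such that
\[\psi_t(dy)=\theta_t(d)\psi_t(y),\qquad \psi_t(\lambda y)=\lambda^{\varepsilon(t)}\psi_t(y)\qquad(d\in D_e,\ \lambda\in\K).\]
Take $\psi_e=1$, and define right operators $w_t$ on $\wt V$ by $(v\otimes y)w_t=vu_t\otimes\psi_t(y)$. They commute with $A$ and satisfy $\lambda w_t=w_t\lambda^{\varepsilon(t)}$. The uniqueness of $\psi_{st}$ gives $w_sw_t\in w_{st}\K^\times$. Hence
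\[\wt D=\bigoplus_{t\in N}w_t\K\]
is a graded division algebra over $F$, and $\wt V$ is a graded right $\wt D$-module.

\begin{example}\label{inf}
Let $F$ be infinite. Then $N$ is the support of the centralizer of $D_e$ in $D$. For $t\in N$ we may take $u_t$ in this centralizer and $\psi_t=1$. Then $u_su_t=\sigma(s,t)u_{st}$ for a cocycle $\sigma\in Z^2(N,L^\times)$, and $\wt D$ is the twisted group algebra $\K^\sigma N$.
\end{example}

\begin{example}
Let $F=\mathbb F_p$, $G=\mathbb Z$ and $D=\overline{\mathbb F}_p[u,u^{-1}]$, where $\deg u=1$ and $\ell u=u\ell^p$. Then $N=\mathbb Z$ and $\varepsilon(t)=p^t$. This is reflected in the identity $x_0y_1=y_1x_0^p$.
\end{example}

We can now state the main result. It holds for any choices made in the construction above.

\begin{theorem}\label{main}
Let $F$ be any field and $G$ any group. Let $A=\End_D(V)$ and $B=\End_{D'}(V')$ be graded-simple Artinian algebras. Then $Id_G(A)=Id_G(B)$ if and only if $A$ and $B$ have the same type and the corresponding condition holds:
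\begin{enumerate}
\item[(I)] $A\cong B$;
\item[(II)] after a shift of $V'$, we have $\kappa_A=\kappa_B$ and $\wt D\cong\wt{D'}$ as graded $F$-algebras;
\item[(III)] after a shift of $V'$, we have $\supp V=\supp V'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{division}
Let $D$ and $D'$ be graded division algebras over an infinite field $F$. Then $Id_G(D)=Id_G(D')$ if and only if the following hold:
\begin{enumerate}
\item[(i)] $\supp D=\supp D'$;
\item[(ii)] $[D_e:L]$ and $[D'_e:L']$ are both infinite, or are finite and equal;
\item[(iii)] in the finite case, $N=N'$ and $[\sigma']=[\tau\circ\sigma]$ in $H^2(N,\K^\times)$ for some $\tau\in\mathrm{Aut}(\K/F)$, in the notation of Example \ref{inf}.
\end{enumerate}
If $F=\mathbb R$ and $D_e,D'_e$ are finite-dimensional, the last equality means that $[\sigma']=[\sigma]$ or $[\sigma']=[\overline\sigma]$ in $H^2(N,\mathbb C^\times)$.
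\end{corollary}

\begin{remark}
If $N$ is abelian, then $[\sigma]\in H^2(N,\K^\times)$ is determined by the bicharacter $\beta(s,t)=\sigma(s,t)\sigma(t,s)^{-1}$. Over $\mathbb R$ we thus obtain the condition $\beta'\in\{\beta,\overline\beta\}$ of \cite{BD}. The four types in that paper are the cases where $D_e$ is central (with $\beta$ real or not), where $D_e\cong\mathbb C$ is not central, and where $D_e\cong\mathbb H$.
\end{remark}

We close this section with two auxiliary results. For $A=\End_D(V)$ and $x\in\supp V$, let $P_x(A)$ be the set of polynomials all of whose values on $A$ annihilate $V_x$. It is a graded subspace, closed under graded substitutions of the variables. It depends only on $xT$, so there are finitely many such subspaces. Their intersection is $Id_G(A)$.

\begin{proposition}\label{pointed}
Let $A$ and $B$ be as in Theorem \ref{main}. If $Id_G(A)=Id_G(B)$, then $P_x(A)=P_y(B)$ for some $x\in\supp V$ and $y\in\supp V'$.
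\end{proposition}
\textit{Proof.}
We claim that for every $x$ there is $y$ with $P_y(B)\subseteq P_x(A)$. Let $y_1,\dots,y_r$ represent the cosets of $\supp D'$ in $\supp V'$. Suppose that there are homogeneous $f_i\in P_{y_i}(B)\setminus P_x(A)$, which we take in disjoint sets of variables. Put $h_i=z_if_iz_i'$, where $z_i,z_i'$ are new variables of degrees $(\deg f_i)^{-1}$ and $e$.

Fix $0\ne v\in V_x$. By (\ref{comp}) we can evaluate the variables in $A$ so that $h_iv=v$ for all $i$. Hence $h_1\cdots h_r\notin Id_G(A)$. Under any substitution from $B$, every $h_j$ preserves $V'_{y_i}$, and $h_i$ annihilates it. Hence $h_1\cdots h_r\in Id_G(B)$. This contradiction proves the claim.

Now choose $x$ with $P_x(A)$ minimal. Applying the claim in both directions we get $P_{x'}(A)\subseteq P_y(B)\subseteq P_x(A)$, and these inclusions must be equalities.
\hfill $\Box$

The next result is proved in \cite{BMDY} for finite prime algebras. We need it for infinite supports as well.

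\begin{proposition}\label{section}
Let $A$ be a unital graded-simple algebra and $B$ an algebra whose homogeneous components are finite. If $Id_G(B)\subseteq Id_G(A)$, then $A$ is a homomorphic image of a graded subalgebra of $B$.
\end{proposition}
\textit{Proof.}
Write $A=\Phi/Q$ with $\Phi$ a free graded algebra. For a set $J$ of homomorphisms $\Phi\to B$, let $\ker J$ be the intersection of their kernels. Call $J$ small if $\ker J\not\subseteq Q$. The set of all homomorphisms is not small, by hypothesis. A union of two small sets is small, since $A$ is graded-simple and $A^2\neq0$. Thus there is an ultrafilter $\mathcal U$ on the set of all homomorphisms that contains no small set.

For homogeneous $f\in\Phi$, the function $\varphi\mapsto\varphi(f)$ takes finitely many values, so it is constant on a member of $\mathcal U$. These constant values define a homomorphism $\Phi\to B$. A homogeneous element of its kernel lies in $\ker J$ for some $J\in\mathcal U$, and hence in $Q$.
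\hfill $\Box$

\section{Proof of the main result}

The first lemma deals with Type III and the next three with Type II. We use Kaplansky's theorem that a division ring satisfying a polynomial identity is finite-dimensional over its center.

\begin{lemma}\label{typeIII}
If $A$ has Type III, then $P_x(A)$ is spanned by the monomials whose variables, read from right to left, have degrees $g_1,\dots,g_n$ with $g_i\cdots g_1x\notin\supp V$ for some $i$.
\end{lemma}
\textit{Proof.}
These monomials lie in $P_x(A)$. Suppose that a nonzero combination of other monomials does too. Completely linearizing a multihomogeneous component of largest total degree, we obtain a multilinear polynomial $f\in P_x(A)$ containing a monomial $z_n\cdots z_1$ with coefficient $1$, where $\deg z_i=g_i$ and all $x_i=g_i\cdots g_1x$ lie in $\supp V$. Put $x_0=x$.

Let $W$ be a graded-simple quotient of the $A\otimes_F\K$-module $V\otimes_F\K$. Then $V$ embeds in $W$, and $V_y$ spans $W_y$ for all $y$. As $f$ is multilinear, its values on $A\otimes\K$ annihilate $W_x$. Each nonzero $W_y$ is infinite-dimensional, since otherwise $\End_{D_e}(V_y)$ would satisfy a polynomial identity.

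The endomorphisms of $W$ of degree $e$ form a division algebra over $\K$ of dimension at most $\dim_\K W<|\K|$. It equals $\K$ by Amitsur's argument: for $\varphi\notin\K$, the elements $(\varphi-\lambda)^{-1}$, $\lambda\in\K$, would be linearly independent. So the graded division algebra $E$ spanned by the homogeneous endomorphisms of $W$ has one-dimensional nonzero components. We can therefore choose $E$-independent vectors $v_i\in W_{x_i}$, $0\le i\le n$.

The graded density theorem \cite[Section 2.1]{EK} says that finitely many $E$-independent homogeneous vectors can be sent to arbitrary vectors by an element of $A\otimes\K$. Thus there are $a_i\in A_{g_i}\otimes\K$ with $a_iv_{i-1}=v_i$ and $a_iv_j=0$ for $j\ne i-1$. Then $f(a_1,\dots,a_n)v_0=v_n\ne0$, a contradiction.
\hfill $\Box$

For $A$ of Type II, let $\wt A$ be the algebra spanned by the homogeneous $\wt D$-linear operators on $\wt V$. It contains $A$, and
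\begin{equation}\label{comp2}
\wt A_g=\prod_{xN\in G/N}\Hom_\K(\wt V_x,\wt V_{gx}).
\end{equation}
Up to isomorphism, $\wt A$ depends only on $\wt D$ and $\kappa_A$. We define $P_x(\wt A)$ using $\wt V_x$.

\begin{lemma}\label{dense}
We have $P_x(A)=P_x(\wt A)$ for all $x\in\supp V$. In particular, $Id_G(A)=Id_G(\wt A)$.
\end{lemma}
\textit{Proof.}
We first show that $A_g$ has Zariski dense image in every finite subproduct of (\ref{comp2}). By (\ref{comp}) it is enough to consider factors indexed by $xt_1N,\dots,xt_rN$, where the $t_i\in T$ lie in distinct cosets of $N$. Choose $D_e$-bases of $V_x$ and $V_{gx}$, and multiply them by $u_{t_i}$. If $a\in A_g$ has matrix $(a_{jl})$ on $V_x$, then it has block matrix $(\rho\theta_{t_i}(a_{jl}))$ on $\wt V_{xt_i}$. So we must show that the matrix entries of $\rho\theta_{t_1},\dots,\rho\theta_{t_r}$ are algebraically independent functions on $D_e$.

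These functions are additive. By Artin's theorem \cite[Ch.~VI, Theorem 12.1]{Lang}, an algebraic dependence among additive functions gives a linear dependence among their $p^b$-th powers, $b\geq0$. Here $p=\mathrm{char}\,F$, and only the functions themselves occur if $p=0$. The $p^b$-th powers of the entries of $\rho\theta_{t_i}$ are the entries of an absolutely irreducible representation $\rho_{i,b}$ of the ring $D_e$.

Suppose that $\rho_{i,b}$ and $\rho_{j,c}$ are equivalent. Then $\theta_{t_i}(\ell)^{p^b}=\theta_{t_j}(\ell)^{p^c}$ for all $\ell\in L$. Taking $\ell\in F$ shows that $p^{b-c}$ is an integral power of $q$. Hence $t_i^{-1}t_j\in N$, so $i=j$. Then $b=c$, because $L$ is infinite. Matrix entries of pairwise inequivalent absolutely irreducible representations are linearly independent, so density follows.

Now let $f$ be homogeneous in the $G$-grading. The restriction of $f(a_1,\dots,a_n)$ to $\wt V_x$ depends on finitely many components of each $a_i$ in (\ref{comp2}). Its matrix entries are polynomials in the $q^j$-th powers, $j\in\mathbb Z$, of the entries of these components. Raised to a large power of $q$, they become ordinary polynomials. By density, they vanish on $A$ if and only if they vanish on $\wt A$.
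\hfill $\Box$

\begin{lemma}\label{read}
Let $A$ have Type II and let $V_e\neq0$. Then $P=P_e(A)$ determines $\kappa=\kappa_A$ and $N$.
\end{lemma}
\textit{Proof.}
By Lemma \ref{dense} we may compute in $\wt A$. Consider the Capelli polynomial
\[\sum_{\pi\in S_r}\mathrm{sgn}(\pi)\,x_{\pi(1)}y_1x_{\pi(2)}\cdots y_{r-1}x_{\pi(r)},\qquad \deg x_i=g,\quad \deg y_i=g^{-1}.\]
On $\wt V_e$ it is an alternating function of $r$ elements of $\Hom_\K(\wt V_e,\wt V_g)$. So it lies in $P$ if $r>\kappa(e)\kappa(g)$. Otherwise, substitute distinct matrix units $E_{a_ib_i}$ for the $x_i$, and $E_{b_ia_{i+1}}$ for the $y_i$. Only the term $\pi=1$ survives. Thus $P$ determines $\kappa(e)\kappa(g)$ for every $g$, and hence $\kappa$.

Let $n=\kappa(e)$. Let $c$ be a central polynomial for $M_n(\K)$ with coefficients in the prime field, written in variables of degree $e$. That is, $c$ has no constant term and its values are scalars, not all zero; see \cite{Rowen} for existence. Let $\kappa(g)\ne0$ and $\deg y=g$. We claim that $g\in N$ if and only if $c^ay-yc^b\in P$ for some $a,b\geq1$.

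If $g\in N$ and a value of $c$ acts on $\wt V_e$ as $\lambda$, then it acts on $\wt V_g=\wt V_ew_g$ as $\lambda^{\varepsilon(g)}$. So we may take any $a,b$ with $b=a\varepsilon(g)$. If $g\notin N$, then by (\ref{comp2}) we can make $c$ nonzero on $\wt V_e$ and zero on $\wt V_g$, with $y$ nonzero on $\wt V_e$. Then $c^ay-yc^b$ does not annihilate $\wt V_e$.
\hfill $\Box$

\begin{lemma}\label{generic}
Suppose that $\wt D$ and $\wt{D'}$ have the same support $N$. Grade $M=M_n(\wt D)$ and $M'=M_n(\wt{D'})$ by giving the matrix units degree $e$. If $Id_N(M)=Id_N(M')$, then $\wt D\cong\wt{D'}$.
\end{lemma}
\textit{Proof.}
Choose an algebraically closed subfield $k\subset\K$, with $|k|<|\K|$, that contains $F$ and all $w_{st}^{-1}w_sw_t$. For $t\in N$ and $i\ge1$ put $X_{t,i}=w_t\Xi_{t,i}$, where the entries of all the matrices $\Xi_{t,i}\in M_n(\K)$ are algebraically independent over $k$. Let $U$ be the $F$-algebra generated by the $X_{t,i}$. Raising entries to a power of $q$, as in Lemma \ref{dense}, we see that a polynomial vanishes on these generators only if it is an identity of $M$. So $U$ is the relatively free algebra of $M$.

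The algebra $U_e$ spans $M_n(\K)$. It is therefore a prime PI-algebra, with center $C=U_e\cap\K$. By Posner's theorem in its central form \cite{Rowen}, $C\neq0$, and $U_eK$ is finite-dimensional central simple over the field of fractions $K$ of $C$. Hence $U_eK\otimes_K\K=M_n(\K)$. The field $K$ is infinite, since $X_{e,1}$ is transcendental over $F$.

Write $X_t=X_{t,1}$. The element $X_{t^{-1}}X_t$ is invertible in $M_n(\K)$, and hence in $U_eK$. For $z\in C$ we have $X_{t^{-1}}zX_t=X_{t^{-1}}X_tz^{\varepsilon(t)}$, so $z^{\varepsilon(t)}\in U_eK\cap\K=K$. It follows that $Q=UK$ is a graded subalgebra of $M$. It is the right ring of fractions of $U$ with respect to $C\setminus\{0\}$. Every $X_t$ is invertible in $Q$, so $Q_t=X_tQ_e$. Thus multiplication is a bijection $Q\otimes_K\K\to M$.

Construct $U',K',Q'$ from $M'$ in the same way. By hypothesis $U\cong U'$, and this isomorphism extends to $\varphi:Q\to Q'$. Its restriction $K\to K'$ extends to an automorphism $\tau$ of $\K$, since $|K|<|\K|$. The relations $\lambda X_t=X_t\lambda^{\varepsilon(t)}$ for $\lambda\in K$ show that $\varepsilon=\varepsilon'$. Hence $u\lambda\mapsto\varphi(u)\tau(\lambda)$ is an isomorphism $M\to M'$. It sends $E_{11}$ to an idempotent of rank one, which is conjugate to $E_{11}$ in $M'_e$. Therefore $\wt D\cong E_{11}ME_{11}\cong E_{11}M'E_{11}\cong\wt{D'}$.
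\hfill $\Box$

\medskip
\textit{Proof of Theorem \ref{main}.}
The conditions are sufficient by Lemmas \ref{typeIII} and \ref{dense}. Conversely, let $Id_G(A)=Id_G(B)$. By Proposition \ref{pointed} we may shift $V$ and $V'$ so that $V_e\ne0$, $V'_e\neq0$ and $P_e(A)=P_e(B)=P$. The conditions to be proved are unaffected by a common shift.

The elements of $P$ in variables of degree $e$ are the ordinary identities of $\End_{D_e}(V_e)$. In Type III there is no nonzero one. In Type II there are some, but none in a single variable, as $L$ is infinite. In Type I there is one in a single variable. So $A$ and $B$ have the same type.

In Type I, Proposition \ref{section} applied in both directions gives $|A_g|=|B_g|$ for all $g$. The subalgebra in that proposition is then $B$ itself, and it maps isomorphically onto $A$.

In Type III, a variable of degree $g$ lies in $P$ exactly when $V_g=0$. Hence $\supp V=\supp V'$.

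In Type II, Lemma \ref{read} gives $\kappa_A=\kappa_B$ and $N=N'$. Put $n=\kappa_A(e)$. The components $\wt A_t$, $t\in N$, induce the algebra $M_n(\wt D)$ on $\wt V_e\wt D$. By Lemma \ref{dense}, the elements of $P$ whose variables have degrees in $N$ form $Id_N(M_n(\wt D))$. The same holds for $B$, and Lemma \ref{generic} completes the proof.
\hfill $\Box$

\medskip
\textit{Proof of Corollary \ref{division}.}
Take $V=D$ and $V'=D'$. Then $P_e(D)=Id_G(D)$, so no shift is needed in the preceding proof. In Type II, $\kappa_D$ equals $m$ on $T$ and $0$ elsewhere. An isomorphism $\K^\sigma N\to\K^{\sigma'}N$ consists of an automorphism $\tau$ of $\K$ over $F$ and a rescaling of the $w_t$, which gives (iii). For the last assertion, $\mathrm{Aut}(\K/\mathbb R)$ restricts onto $\mathrm{Gal}(\mathbb C/\mathbb R)$, and the divisible group $\mathbb C^\times$ is a direct factor of $\K^\times$.
\hfill $\Box$

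\section{Inclusions of graded identities and embeddings}

For a unital graded-simple algebra $B$, the central elements of degree $e$ form a field, which we denote by $Z_B$.

\begin{theorem}\label{embed}
Let $F$ be any field and $G$ any group. Let $A$ and $B$ be unital graded-simple algebras with $\dim_FB_e<\infty$.
\begin{enumerate}
\item[(a)] If $F$ is finite, then $Id_G(B)\subseteq Id_G(A)$ if and only if $A$ embeds in $B$.
\item[(b)] If $F$ is infinite, then $Id_G(B)\subseteq Id_G(A)$ if and only if $A$ embeds in $B\otimes_{Z_B}K$ for some field $K\supseteq Z_B$. If $A$ is finitely generated, then $K$ can be taken finite over $Z_B$.
\end{enumerate}
In particular, for finite-dimensional graded-simple algebras over an algebraically closed field, $Id_G(B)\subseteq Id_G(A)$ if and only if $A$ embeds in $B$.
\end{theorem}

\begin{example}
The hypothesis on $B_e$ cannot be dropped. Let $G=\mathbb Z^2$ and $A=FG$. Let $B$ be generated over the rational function field $F(z)$ by $x^{\pm1},y^{\pm1}$, with $xy=zyx$ and the natural grading. The $F$-subalgebra generated by $x^{\pm1},y^{\pm1}$ maps onto $A$, so $Id_G(B)\subseteq Id_G(A)$. But in a scalar extension of $B$, nonzero elements of degrees $(1,0)$ and $(0,1)$ never commute.
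\end{example}

We start with two standard facts.

\begin{lemma}\label{standard}
Let $R$ be a unital graded-simple algebra. Then $R\otimes_{Z_R}K$ is graded-simple for every field $K\supseteq Z_R$. If $\dim R_e<\infty$, then $R$ is graded-simple Artinian.
\end{lemma}
\textit{Proof.}
In a nonzero graded ideal of $R\otimes K$, take a nonzero homogeneous element $\sum r_i\otimes\lambda_i$ with the fewest terms. Since $Rr_1R=R$, we may assume that $r_1=1$. Its commutators with homogeneous elements of $R$ are shorter, and hence zero. So all $r_i$ lie in $Z_R$, and the element is invertible.

The intersection of the maximal graded left ideals of $R$ is the graded Jacobson radical, which is zero. A graded left ideal with zero neutral component lies in each of them, so it is zero too. If $\dim R_e<\infty$, it follows that finitely many maximal graded left ideals have zero intersection. Thus $R$ has finite length as a graded module.
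\hfill $\Box$

Fix an algebraic closure $\overline F\supseteq Z_B$ and put $\overline B=B\otimes_{Z_B}\overline F$. The next lemma adapts Chevalley's proof of the extension theorem for places.

\begin{lemma}\label{place}
Let $A,B$ be as in Theorem \ref{embed}, with $F$ infinite and $Id_G(B)\subseteq Id_G(A)$. Then there exist
\begin{enumerate}
\item[(i)] an algebraically closed field $\Omega$ with a valuation ring $O\supseteq\overline F$, whose residue field we call $k$;
\item[(ii)] a unital graded $O$-subalgebra $S$ of $\overline B\otimes_{\overline F}\Omega$;
\item[(iii)] a surjective homomorphism of graded $O$-algebras $\pi:S\to A'$, where $A'$ is a graded-simple $k$-algebra in which $A$ embeds.
\end{enumerate}
\end{lemma}
\textit{Proof.}
Let $\Omega$ be algebraically closed, of sufficiently large transcendence degree over $\overline F$. Let $S_0$ be the unital $F$-algebra generated by sufficiently many generic homogeneous elements of $\overline B\otimes\Omega$. All relations among these elements are identities of $B$, so $A=S_0/Q$ for a graded ideal $Q$.

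Consider the pairs $(O,J)$, where $F\subseteq O\subseteq\Omega$ is a subring and $J\supseteq Q$ is a proper graded ideal of $OS_0$. By Zorn's lemma there is a pair that is maximal under inclusion. Put $S=OS_0$ and $A'=S/J$. Then $A'$ is graded-simple, and $A$ embeds in it. The ring $O/(O\cap J)$ lies in the field $Z_{A'}$, so $O\cap J$ is a prime ideal. Localizing at it keeps $J$ proper. By maximality, $O$ is local with maximal ideal $O\cap J$.

Suppose that $t\in\Omega^\times$ and that neither $t$ nor $t^{-1}$ is in $O$. By maximality there are relations
\[1=\sum_{i=0}^ra_it^i,\qquad 1=\sum_{j=0}^sb_jt^{-j},\qquad a_i,b_j\in J.\]
Take $r,s\geq1$ minimal, and by symmetry let $r\ge s$. Multiply the first relation on the right by $1-b_0$, and substitute $(1-b_0)t^r=\sum_{j\geq1}b_jt^{r-j}$ in the top term. This gives a relation of the first kind with smaller $r$, a contradiction. So $O$ is a valuation ring. Being integrally closed in $\Omega$, it contains $\overline F$.
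\hfill $\Box$

We will use the following observation. If $O$ is a valuation ring of $\Omega$ with maximal ideal $\mathfrak m$, and $M$ is an $O$-submodule of $\Omega^n$, then
\begin{equation}\label{rank}
\dim_{O/\mathfrak m}M/\mathfrak mM\le n .
\end{equation}
Indeed, any $n+1$ vectors satisfy a linear relation over $O$ in which some coefficient is $1$.

The main step is to produce a projective representation from the data of Lemma \ref{place}. We cannot simply reduce matrices modulo $\mathfrak m$, since they need not be integral.

\begin{lemma}\label{proj}
Let $O\supseteq\overline F$ be a valuation ring of an algebraically closed field $\Omega$, with residue field $k$. Let $\Lambda$ be a unital $O$-subalgebra of $M_n(\Omega)$. Let $\pi:\Lambda\to k$ be a homomorphism of $O$-algebras such that all eigenvalues of each $a\in\Lambda$ lie in $O$ and reduce to $\pi(a)$. Let $H$ be a group, and let $t_h\in GL_n(\Omega)$, $h\in H$, normalize $\Lambda$ and satisfy
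\[t_gt_h=\lambda(g,h)t_{gh},\qquad\lambda(g,h)\in\Lambda^\times.\]
Then $\alpha=\pi\circ\lambda$ is a cocycle. For some field $K\supseteq k$, the algebra $K^\alpha H$ has a nonzero module of dimension at most $n$.
\end{lemma}
\textit{Proof.}
Since $\pi$ is determined by eigenvalues, it is invariant under conjugation by $t_h$. So $\alpha$ is a cocycle. We use induction on $n$, for all fields and groups at once.

Let $\nu$ be the valuation of $\Omega$. The map $h\mapsto\nu(\det t_h)$ is a homomorphism. The value group is divisible, and $\nu$ has a homomorphic section $s$ because $O^\times$ is divisible. Dividing $t_h$ by $s(\nu(\det t_h)/n)$ does not change $\lambda$. So we may assume that all elements of the group $\Gamma=\bigcup_h\Lambda^\times t_h$ have determinant in $O^\times$.

An element $a\in\Lambda$ with $\pi(a)\neq0$ is a unit, by the Cayley--Hamilton theorem. Hence $\Lambda$ is spanned by its units, and the $O$-span $R$ of $\Gamma$ is an algebra containing $\Lambda$. The scalars in $R$ form a valuation ring $O'\supseteq O$. Let $\mathfrak p\subseteq O$ be its maximal ideal. Then $\Omega_1=O'/\mathfrak p$ is algebraically closed, and $O_1=O/\mathfrak p$ is a valuation ring of $\Omega_1$ with residue field $k$.

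Every element of $\mathfrak pR$ has the form $ca$ with $c\in\mathfrak p$ and $a\in R$. If $ca=1$, then $c^{-1}\in O'$, which is impossible. So $R/\mathfrak pR$ is a nonzero $\Omega_1$-algebra, of dimension at most $n^2$ by (\ref{rank}). Let $X$ be a simple module over it. Then $\dim X\le n$, and $\Gamma$ acts irreducibly on $X$. The image $\Lambda_1$ of $\Lambda$ in $\End(X)$ is an $O_1$-algebra. It inherits $\pi$ and the condition on eigenvalues, since each $a\in\Lambda$ satisfies its characteristic polynomial.

\emph{Case 1: $\dim X<n$, or $\Lambda_1$ acts reducibly on $X$.} Apply Clifford's theorem to the normal subgroup $\Lambda^\times$ of $\Gamma$. The space $X$ is a sum of $r$ isotypic components, permuted transitively by $H$. Write one of them as $X_1\otimes U$, where $X_1$ is a simple $\Omega_1\Lambda_1$-module. Let $H_1$ be its stabilizer in $H$. Then $[H:H_1]=r$ and $\dim X_1<n$.

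By the Skolem--Noether theorem, $t_h$ acts on this component as $t_h'\otimes t_h''$ for $h\in H_1$. We may assume that $\det t''_h=1$. Then
\[t_g''t_h''=\gamma(g,h)t_{gh}'',\qquad t_g't_h'=\gamma(g,h)^{-1}\lambda(g,h)t_{gh}',\]
where the $\gamma(g,h)$ are roots of unity and so lie in $\overline F$. By induction, $H_1$ has a projective representation with cocycle $\alpha\gamma^{-1}$ and degree at most $\dim X_1$, over an extension of $k$. Embed this extension and $\Omega_1$ in a common field over $\overline F$. Tensor the representation with $t''$, and induce from $H_1$ to $H$. The result has cocycle $\alpha$ and degree at most $r\dim X_1\dim U=\dim X\le n$.

\emph{Case 2: $\dim X=n$ and $\Lambda_1$ acts irreducibly.} By Burnside's theorem, some $a_1,\dots,a_{n^2}\in\Lambda$ map to a basis of $\End(X)=M_n(\Omega_1)$. The argument for (\ref{rank}) shows that they form an $O'$-basis of $R$. Left multiplication by $t\in\Gamma$ on $R$ has determinant $(\det t)^n$, and this reduces to $(\det_Xt)^n$. Hence $\det_Xt\in O_1^\times$.

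The algebra $\Lambda_1$ contains a basis of $M_n(\Omega_1)$. Its traces lie in $O_1$, so it is contained in the $O_1$-span of the dual basis for the trace form. Thus, for some nonzero $c\in O_1$,
\[cM_n(O_1)\subseteq\Lambda_1\subseteq c^{-1}M_n(O_1).\]
Regard $t\in\Gamma$ as a matrix on $X$. Conjugating the matrices $cE_{jk}$ by $t$ gives $c^2t_{ij}(t^{-1})_{kl}\in O_1$ for all indices. Since $\det t^{-1}$ is a unit, some entry of $t^{-1}$ lies outside the maximal ideal of $O_1$. Therefore $c^2t\in M_n(O_1)$.

It follows that the image of $R$ lies in $c^{-2}M_n(O_1)$. But this image contains all scalars from $\Omega_1$. Hence $\Omega_1=O_1=k$ and $\Lambda_1=M_n(k)$. As $\Lambda_1$ maps onto $k$, we have $n=1$, and $X$ itself is the required module. Case 1 cannot occur for $n=1$, so this also starts the induction.
\hfill $\Box$

\medskip
\textit{Proof of Theorem \ref{embed}.}
The algebra $B\otimes_{Z_B}K$ is a quotient of $B\otimes_FK$, so the embedding conditions are sufficient. Suppose that $A$ is finitely generated and embeds in $B\otimes_{Z_B}K$. Its image lies in $B\otimes_{Z_B}C$ for a finitely generated $Z_B$-subalgebra $C$ of $K$. By the Nullstellensatz, $C$ maps to a finite extension of $Z_B$ in such a way that the image of $1_A$ stays nonzero. The resulting map on $A$ is injective. This proves the second sentence of (b).

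Now let $Id_G(B)\subseteq Id_G(A)$. We treat both cases together, using Lemma \ref{standard}.

If $F$ is finite, write $B=\End_D(V)$. Proposition \ref{section} gives a graded subalgebra $S\subseteq B$ and a surjection $\pi:S\to A$. Put $A'=A$, $k=\Omega=F$ and $W=V$.

If $F$ is infinite, write $\overline B=\End_D(V)$. Here $D_e=\overline F$, so $u_su_t=\beta(s,t)u_{st}$ with $\beta(s,t)\in\overline F$. Take $\pi:S\to A'$ from Lemma \ref{place}, and put $W=V\otimes_{\overline F}\Omega$.

In both cases $S$ acts on $W$ and commutes with $D$. Also $\dim_kA'_e<\infty$; in the second case this follows from (\ref{rank}). So $A'=M_r(\Delta)$ with homogeneous matrix units $e_{ij}$, where $\Delta=e_{11}A'e_{11}$ is a graded division algebra. Put $g_i=\deg e_{i1}$, $H=\supp\Delta$ and $T=\supp D$. If $F$ is infinite, then $\Delta_e=k$.

\emph{Step 1: lifting $e_{11}$.} We find an idempotent $\eta\in S_e$ with $\pi(\eta)=e_{11}$ such that every $a\in\Lambda=\eta S_e\eta$ with $\pi(a)\neq0$ is a unit of $\Lambda$. If $F$ is infinite, we also show that the eigenvalues of each $a\in\Lambda$ on $\eta W$ lie in $O$ and reduce to $\pi(a)$.

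If $F$ is finite, some power of each element of $S_e$ is idempotent. So $e_{11}$ has idempotent lifts. Take one, $\eta$, with $\eta B_e$ of least dimension. If $a\in\Lambda$ and $\pi(a)\ne0$, the idempotent power of $a$ lifts $e_{11}$. It equals $\eta$ by minimality, so $a$ is a unit.

Let $F$ be infinite, $a\in S_e$ and $c\in k$. The element $a$ is algebraic over $\Omega$. So it satisfies a product of factors $z-\mu$ with $\mu\in O$, and factors $1-\mu z$ with $\mu\in\mathfrak m$. Write this product as $f_1f_2$, where $f_1$ collects the factors $z-\mu$ with $\mu$ reducing to $c$. The values of $f_2$ at the roots of $f_1$ are units. Hence $f_1h_1+f_2h_2=1$ for some $h_1,h_2\in O[z]$. The element $a_c=f_2(a)h_2(a)$ is an idempotent with $f_1(a)a_c=0$, and $\pi(a_c)$ is the spectral idempotent of $\pi(a)$ at $c$.

Taking $\pi(a)=e_{11}$ and $c=1$ shows that $e_{11}$ has idempotent lifts. Take one, $\eta$, with $\eta(\overline B_e\otimes\Omega)$ of least dimension. For $a\in\Lambda$, repeat the construction in $\Lambda$ with $c=\pi(a)$. By minimality $a_c=\eta$, so $f_1(a)=0$. This gives both assertions.

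\emph{Step 2: an inequality.} For every $x\in G$ we have
\begin{equation}\label{ineq}
\sum_{i=1}^r\dim_\Omega(\eta W)_{g_i^{-1}x}\le\dim_\Omega W_x.
\end{equation}
Indeed, lift $e_{i1}$ and $e_{1i}$ to $a_i\in S_{g_i}\eta$ and $b_i\in\eta S_{g_i^{-1}}$. The matrix $(b_ia_j)$ over $\eta S\eta$ has homogeneous entries, of degrees $g_i^{-1}g_j$, and is congruent to the identity modulo $\ker\pi$. By Step 1 its diagonal entries are units. Gaussian elimination preserves these properties, so the matrix is invertible. Hence the map $(v_i)\mapsto\sum a_iv_i$ from $\bigoplus_i(\eta W)_{g_i^{-1}x}$ to $W_x$ is injective.

\emph{Step 3: a bimodule.} We construct a field $K\supseteq k$ and a nonzero graded $(\Delta,D_K)$-bimodule $X_0$ over $K$ such that
\begin{equation}\label{bim}
\dim_K(X_0)_x\le\dim_\Omega(\eta W)_x\quad\text{for all }x\in G.
\end{equation}
If $F$ is finite, then $K=F$ and $D_K=D$. Otherwise $D_K=D\otimes_{\overline F}K$.

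For $h\in H$ choose $t_h\in\eta S_h\eta$ with $\pi(t_h)\ne0$. By Step 1, $t_ht_{h^{-1}}$ and $t_{h^{-1}}t_h$ are units of $\Lambda$. So $t_h$ is invertible in $\eta S\eta$ and normalizes $\Lambda$. Moreover $\eta S_h\eta=\Lambda t_h$, and $t_gt_h=\lambda(g,h)t_{gh}$ with $\lambda(g,h)\in\Lambda^\times$.

If $F$ is finite, then $J=\Lambda\cap\ker\pi$ is the radical of the finite local ring $\Lambda$. It is nilpotent and normalized by the $t_h$. So $X_0=\eta W/J\eta W$ is a nonzero module over $\bigoplus_h(\Lambda/J)t_h=\Delta$, and it satisfies (\ref{bim}).

Let $F$ be infinite. Then $\Delta=k^\alpha H$ with $\alpha=\pi\circ\lambda$. Shift $V$ so that $n=\dim(\eta W)_e>0$, and put $H_0=H\cap T$. For $h\in H_0$ consider the operator $v\mapsto t_hvu_h^{-1}$ on $(\eta W)_e$. These operators normalize the image of $\Lambda$ and multiply with factor set $\beta^{-1}\lambda$. By Step 1, Lemma \ref{proj} applies. It gives a field $K\supseteq k$ and a projective representation $h\mapsto s_h$ of $H_0$, with cocycle $\alpha\beta^{-1}$, on a $K$-space $Y$ of dimension $d$, where $1\le d\le n$.

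The operators $y\otimes u\mapsto s_hy\otimes u_hu$ make $Y\otimes_{\overline F}D$ a graded $(K^\alpha H_0,D_K)$-bimodule. Put
\[X_0=K^\alpha H\otimes_{K^\alpha H_0}(Y\otimes_{\overline F}D).\]
Its support is $HT$, and each nonzero component has dimension $d$. For $h\in H$ and $t\in T$, the space $(\eta W)_{ht}=t_h(\eta W)_eu_t$ has dimension $n$. This proves (\ref{bim}).

\emph{Step 4: the embedding.} Put $X=A'e_{11}\otimes_\Delta X_0=\bigoplus_ie_{i1}\otimes X_0$. This is a nonzero graded $(A',D_K)$-bimodule, so the graded-simple algebra $A'$ acts faithfully on it. By (\ref{ineq}) and (\ref{bim}), $\dim_KX_x\le\dim_\Omega W_x$ for all $x$. Since $D_K$ is a graded division algebra, $X$ is isomorphic to a graded direct summand of $V_K=V\otimes_DD_K$. We obtain embeddings
\[A\hookrightarrow A'\hookrightarrow\End_{D_K}(X)\hookrightarrow\End_{D_K}(V_K).\]
The last algebra is $B$ if $F$ is finite, and $B\otimes_{Z_B}K$ otherwise.
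\hfill $\Box$

In finite dimension, the criterion for equality of identities takes the following form.

\begin{corollary}
Let $A$ and $B$ be finite-dimensional graded-simple algebras over an infinite field $F$. Then $Id_G(A)=Id_G(B)$ if and only if $\overline A=A\otimes_{Z_A}\overline F$ and $\overline B=B\otimes_{Z_B}\overline F$ are isomorphic as graded $F$-algebras.
\end{corollary}
\textit{Proof.}
The condition is sufficient because $Id_G(A)=Id_G(\overline A)$, and likewise for $B$. Conversely, by Theorem \ref{embed}, $A$ embeds in $\overline B$. The $\overline F$-span $C$ of its image is a quotient of $A\otimes_F\overline F$. So a graded-simple quotient of $C$ is $A\otimes_{Z_A}\overline F$ for some $F$-embedding of $Z_A$ in $\overline F$, and is thus $F$-isomorphic to $\overline A$. Hence $\dim\overline A\le\dim C\le\dim\overline B$, with dimensions over $\overline F$. By symmetry these are equalities, and $\overline B=C\cong\overline A$.
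\hfill $\Box$

\end{document}
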